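# Boundary control of hyperbolic balance laws with a moving shoreline: flatness and finite-time stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional balance laws on a domain that ends at a free boundary where the sound speed vanishes. This covers the Saint-Venant and Savage–Hutter systems with a moving shoreline, and the isentropic Euler equations with a physical vacuum for every $\gamma>1$. The source terms are smooth and of any size. We prove that the path of the free boundary is a flat output: it can be prescribed, and it determines the flow. This solves the inverse run-up problem for smooth flows over an arbitrary bottom. We deduce that one control at the other end gives local exact controllability along every smooth flow, as soon as a wave has time to reach the free boundary and return. This time is optimal, and a lake at rest can be stabilized in any larger time. We also show that a static absorbing law gives global smooth solutions and exponential decay.

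## 1. Introduction

For many hyperbolic systems, a suitable boundary condition lets every wave leave the domain, so that the solution comes to rest in finite time. For quasilinear diagonal systems without sources, see [21, 6]. Gugat, Perrollaz and Rosier [11] added a source of size $\epsilon$, with the Saint-Venant and Savage–Hutter models in mind. They obtained a decay rate of order $\ln\epsilon^{-1}$, and singled out finite-time stabilization in the presence of sources as a difficult question. For $2\times2$ systems, it has been treated by backstepping in the linear case [7] and by predictive feedback in the quasilinear case [25]. On exact controllability, see [4, 17, 10, 5].

All these works assume strict hyperbolicity on a fixed interval. For water, this excludes any canal or reservoir that ends on a sloping bank. At a shoreline the domain is unknown, both characteristic speeds merge with the speed of the boundary, and the Riemann invariants are only $C^{1/2}$. In gas dynamics this singularity is called a *physical vacuum*. The Cauchy problem was solved in [14, 8]; see also [13, 19, 15].

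As far as we know, controllability under this degeneracy has been proved only for linear equations on a fixed interval [22, 1, 26]. The related inverse run-up problem asks to recover a wave from the motion of the shoreline. It has been solved in the special geometries where the Carrier–Greenspan transform [3] linearizes the equations [23, 2]; see also [20].

Our model case is the Saint-Venant system
$$H_t+(HV)_x=0,\qquad V_t+VV_x+gH_x=-gb'(x)+f(x,V),\qquad x>\xi(t),\tag{1.1}$$
$$H(t,\xi(t))=0,\qquad H_x(t,\xi(t))>0.\tag{1.2}$$
Here $H$ is the depth, $V$ the velocity and $\xi$ the shoreline. The bottom $b$ and the friction $f$ are smooth, with $f(x,0)=0$. We assume
$$b'(0)<0,\qquad \bar H(x):=b(0)-b(x)>0\quad\text{on }(0,L],\tag{1.3}$$
and call $(\xi,H,V)=(0,\bar H,0)$ the *lake at rest*.

We first ask what a static boundary law can achieve. Close the lake by a paddle whose velocity is $\kappa$ times the surface elevation in front of it. Let $W(t,x)$ be the displacement of the particle with rest position $x\in[0,L]$, so that $H(t,x+W)=\bar H/(1+W_x)$. The closed loop is
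$$W_{tt}+\frac{g}{2\bar H}\partial_x\Big(\bar H^2\big[(1+W_x)^{-2}-1\big]\Big)=-g[b'(x+W)-b'(x)]+f(x+W,W_t),\tag{1.4}$$
$$W_t=\kappa\Big[\frac{\bar H}{1+W_x}+b(L+W)-b(0)\Big]\quad\text{at }x=L.\tag{1.5}$$
Set
$$\mathcal E_s(t)=\sum_{j=0}^s\int_0^L\Big(\bar H|\partial_t^{j+1}W|^2+g|\partial_x(\bar H\partial_t^jW)|^2\Big)dx.$$

**Theorem 1.** *Let $\kappa>0$ and assume $\partial_Vf(x,0)\le0$. There exist $\omega>0$ and $s_0$ such that, for each integer $s\ge s_0$, the following holds for some $\delta,C>0$. Any smooth initial datum of norm at most $\delta$ in $C^{s+1}([0,L])^2$, compatible to all orders with (1.5), generates a unique global smooth solution of (1.4)–(1.5), and*
$$\mathcal E_s(t)\le4e^{-\omega t}\mathcal E_s(0),\qquad \|\partial_t^jW(t)\|_{C^i}^2\le C\mathcal E_s(t)\quad\text{for }j+2i\le s-2.$$

This is a shoreline counterpart of the theorem of Greenberg and Li [9]. Laws of this kind cannot be expected to give extinction in finite time. Indeed, the linearization on a plane beach reads, in scaled variables,
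$$\eta_t+(xV)_x=0,\qquad V_t+\eta_x=0,\qquad 0<x<1.\tag{1.6}$$
The next result covers transparent conditions, and also backstepping laws with square integrable kernels.

**Theorem 2.** *Let $p\ne q$ be polynomials with $\deg(p-q)=\max(\deg p,\deg q)$, and let $k_1,k_2\in L^2(0,1)$. For infinitely many $\lambda\in\mathbb C$, system (1.6) with*
$$p(\partial_t)\eta(t,1)+q(\partial_t)V(t,1)=\int_0^1(k_1\eta+k_2\sqrt x\,V)\,dx\tag{1.7}$$
*has a nonzero smooth solution of the form $e^{\lambda t}(\eta(x),V(x))$.*

The condition on the degrees means that (1.7) acts at leading order on the incoming wave $\eta-V$.

The main purpose of this paper is to show that the nonlinear problem (1.1)–(1.2) can nevertheless be controlled exactly, and stabilized in finite time, in any time
$$T>T_*:=2\int_0^L\frac{dx}{\sqrt{g\bar H(x)}},\tag{1.8}$$
and in no time $T<T_*$. We work with a class of equations that also contains isentropic gas dynamics in a duct of smooth section $S(x)>0$,
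$$h_t+Vh_x+\frac h\alpha\Big(V_x+\frac{S'}SV\Big)=0,\qquad V_t+VV_x+h_x=F(t,x,h,V),\tag{1.9}$$
where $h$ is the enthalpy and $\alpha=1/(\gamma-1)$. It contains as well the Savage–Hutter system
$$H_t+(HV)_x=0,\qquad V_t+\big(V^2/2+gH\cos\vartheta(x)\big)_x=-g\sin\vartheta(x),\qquad |\vartheta|<\pi/2.\tag{1.10}$$
Neither the source nor the reference flow has to be small.

The key step is to solve the nonlinear equations sideways, starting from the free boundary itself. Three earlier ideas enter the proof.

- Petit and Rouchon [22] showed that the free end of the linearized heavy chain is a flat output.
- Cirinà [4] and Li and Rao [17] constructed controls for nondegenerate systems by exchanging the roles of $t$ and $x$.
- Makino and his coauthors [13, 19] treated the forward vacuum problem by the Nash–Moser theorem. We use their change of variable and their observation on the form of the linearized operator.

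Section 2 states the main results, and Section 3 proves them. Section 4 lists some remaining questions. The Appendix contains the proofs of Theorems 1 and 2 and the linear theory used in Section 3.

## 2. Lagrangian flows and main results

Throughout, smooth means $C^\infty$ up to the boundary. We study
$$X_{tt}=zA(t,z,X,X_t,X_z)\,X_{zz}+B(t,z,X,X_t,X_z).\tag{2.1}$$
The functions $A$ and $B$ are smooth in $(t,z,x,v,p)\in\mathbb R\times[0,\infty)\times\mathbb R^2\times(0,\infty)$. We assume that, for some constant $\beta\ge1$,
$$A>0,\qquad \partial_pB=\beta A\quad\text{when }z=0.\tag{2.2}$$

To put (1.9) in this form, let $h=(x-\xi)\tilde h$ with $\tilde h$ smooth and positive. Label the particles by $z^{\alpha+1}=(\alpha+1)\int_\xi^xSh^\alpha$, that is,
$$z=(x-\xi)\Big((\alpha+1)\int_0^1\theta^\alpha(S\tilde h^\alpha)(\xi+\theta(x-\xi))\,d\theta\Big)^{1/(\alpha+1)}.\tag{2.3}$$
Thus $z$ is a smooth coordinate up to $x=\xi$. By conservation of mass, it is constant along particle paths. If $X(t,z)$ is the position of particle $z$, then $V=X_t$ and $h=z(S(X)X_z)^{-1/\alpha}$. Hence (1.9) is equivalent to (2.1) with
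$$A=\frac{(Sp)^{-1/\alpha}}{\alpha p^2},\qquad B=(Sp)^{-1/\alpha}\Big(\frac{zS'}{\alpha S}-\frac1p\Big)+F\big(t,x,z(Sp)^{-1/\alpha},v\big).$$
Condition (2.2) holds with $\beta=\alpha+1$, for any $F$ that is smooth up to $h=0$.

System (1.1) is the case $\alpha=S=1$, $h=gH$. For (1.10), the choice $H=z/X_z$ gives $A=gp^{-3}\cos\vartheta$ and $B=-g[p^{-2}\cos\vartheta+zp^{-1}(\cos\vartheta)'+\sin\vartheta]$, with $\beta=2$.

A *flow* on $Q=[0,T]\times[0,\ell]$ is a smooth solution of (2.1) with $X_z>0$. Its *state* at time $t$ is $(X,X_t)(t,\cdot)$, and its *free boundary* is $X(\cdot,0)$.

Put $z=y^2/4$ and $\ell=R^2/4$. Smooth functions of $z$ are the same as smooth even functions of $y\in[-R,R]$, because
$$U_z=2U_y/y=2\int_0^1U_{yy}(\theta y)\,d\theta.\tag{2.4}$$
We write $\|\cdot\|_k$ for the $C^k$ norm in $(t,y)$. The characteristics of a flow $X$ are the curves $dy/dt=\pm c_X$, where $c_X=A(t,z,X,X_t,X_z)^{1/2}$.

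**Theorem 3 (flatness).**

*(i) A function $\xi\in C^\infty([0,T])$ is the free boundary of a flow on $[0,T]\times[0,\ell]$ for some $\ell>0$ if and only if, for each $t$, there is $p>0$ with*
$$\xi''(t)=B(t,0,\xi(t),\xi'(t),p).\tag{2.5}$$

*(ii) Suppose two flows $X,\tilde X$ on $Q$ have the same free boundary on $[t_-,t_+]$. Then they coincide on $\{\tau_-(y)\le t\le\tau_+(y)\}$, where $\tau_\pm(0)=t_\pm$ and $\tau_\pm'=\mp1/c_X$. These two characteristics are followed until they meet or reach $y=R$.*

*(iii) Let $\bar X$ be a flow on $Q$ with free boundary $\bar\xi$. There exist $r\in\mathbb N$ and $\delta>0$ such that every smooth $\xi$ with $\|\xi-\bar\xi\|_r<\delta$ is the free boundary of a flow $X$ on all of $Q$, with $\|X-\bar X\|_k\le C_k\|\xi-\bar\xi\|_{k+r}$ for all $k$.*

For the Saint-Venant system, (2.5) reads $\xi''<-gb'(\xi)+f(\xi,\xi')$. The shoreline must accelerate seaward more slowly than a particle sliding freely on the bottom.

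Now fix a flow $\bar X$ on $Q$, with states $\bar Y(t)$. Let $\theta_0$ be the time at which the characteristic leaving $(t,y)=(0,R)$ reaches $y=0$, with $\theta_0=+\infty$ if it does not do so by time $T$. Let $\theta_1$ be the time at which the characteristic arriving at $(T,R)$ left $y=0$, with $\theta_1=-\infty$ if there is no such time.

**Theorem 4 (exact controllability).**

*(i) Assume $\theta_0<\theta_1$. There exist $r\in\mathbb N$ and $\delta>0$ such that, for all smooth pairs $Y^0,Y^1$ with $\|Y^0-\bar Y(0)\|_r+\|Y^1-\bar Y(T)\|_r<\delta$, some flow $X$ on $Q$ has state $Y^0$ at time $0$ and $Y^1$ at time $T$. It depends continuously on $(Y^0,Y^1)$ in $C^\infty$, and for all $k$,*
$$\|X-\bar X\|_k\le C_k\big(\|Y^0-\bar Y(0)\|_{k+r}+\|Y^1-\bar Y(T)\|_{k+r}\big).\tag{2.6}$$

*(ii) Assume $\theta_0>\theta_1$. Then every $C^\infty$ neighborhood of $\bar Y(0)$ contains a state that no flow on $Q$ joins to $\bar Y(T)$.*

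The control here is the position $X(t,\ell)$ of a piston. For a stationary gas, $\theta_0=T-\theta_1=\int dx/c$ whenever this integral is at most $T$, where $c=\sqrt{h/\alpha}$ is the sound speed.

We return to (1.1)–(1.2), with a gate at the fixed point $x=L$. As in [11], the control is the incoming Riemann invariant
$$u(t)=(V-2\sqrt{gH})(t,L).$$
A *state* is now a triple $Y=(\xi,H,V)$, where $\xi<L$, the functions $H,V$ are smooth on $[\xi,L]$, (1.2) holds, and $H>0$ on $(\xi,L]$. We map $[\xi,L]$ affinely onto $[0,1]$ and use the $C^\infty$ topology. A *solution* is a family of states, smooth in $(t,x)$, that satisfies (1.1).

**Theorem 5 (finite-time stabilization).** *Assume (1.3), and let $T_*$ be given by (1.8).*

*(i) If $T>T_*$, the lake at rest has a neighborhood $\mathcal U$ in which any two states are joined by a solution on $[0,T]$. This solution is the only one with its initial state and its control.*

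*(ii) If $T>T_*$, there is a continuous map $\mathcal K:\mathcal U\to C^\infty([0,T])$ with the following property. For every initial state in $\mathcal U$, the sampled feedback*
$$u(t)=\mathcal K(Y(jT))(t-jT),\qquad jT\le t<(j+1)T,\quad j=0,1,\dots,$$
*generates a unique global solution, which equals the lake at rest for $t\ge T$. The lake is Lyapunov stable in $C^\infty$ for this closed loop.*

*(iii) If $T<T_*$, there are states arbitrarily close to the lake that no solution brings to it in time $T$.*

**Remark 1.** No compatibility condition is imposed on the states. Solutions can be concatenated smoothly, since the state determines all time derivatives. Therefore, if (1.3) holds with $0$ replaced by each point of an interval $[\xi_1,\xi_2]$, then (i) and a finite covering steer the lake with shoreline $\xi_1$ exactly to the lake with shoreline $\xi_2$.

## 3. Proof of Theorems 3, 4 and 5

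### 3.1. Reduction of the problem

Write (2.1) as $\mathcal P(X):=X_{tt}-\mathcal N(X)=0$. By (2.2), $B_p=\beta A+zB_1$ with $B_1$ smooth. Hence
$$\begin{aligned}D\mathcal N(X)U={}&A\,(zU_{zz}+\beta U_z)+(B_1+A_pX_{zz})\,zU_z\\&+(B_v+zA_vX_{zz})U_t+(B_x+zA_xX_{zz})U.\end{aligned}\tag{3.1}$$
In the variable $y$,
$$zU_z=\frac y2U_y,\qquad zU_{zz}+\beta U_z=U_{yy}+\frac KyU_y,\qquad K:=2\beta-1\ge1.\tag{3.2}$$

We now extend the problem to domains without corners. Let $\bar X$ be smooth on $Q$ with $\bar X_z>0$; it need not be a flow. Extend it to a slightly larger rectangle, keeping $\bar X_z>0$. Choose a smooth cutoff $0\le\zeta(t,y)\le1$, even in $y$, equal to $1$ on $Q$ and supported inside that rectangle. We may assume $\operatorname{supp}\zeta\subset(-1,T+1)\times(-R',R')$ for some $R'>R$.

Take $R''>R'$ and let $\mathbb S=\mathbb R/2R''\mathbb Z$. Let $\mu$ be an even function on $\mathbb S$ that is smooth and positive away from $0$, equal to $|y|^K$ for $|y|\le R'$, and constant near $R''$. Set $\mathcal DU=\mu^{-1}(\mu U_y)_y$ and
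$$\Phi(W)=W_{tt}-\zeta\,[\mathcal N(\bar X+W)-\mathcal N(\bar X)]-(1-\zeta)\mathcal DW.$$
This is defined for even $W$ with $\|W\|_2$ small, and
$$\Phi(0)=0,\qquad \Phi(W)=\mathcal P(\bar X+W)-\mathcal P(\bar X)\quad\text{on }Q.\tag{3.3}$$

**Definition 1.** An operator is *admissible* if it has the form
$$\mathcal LU=U_{tt}-a\,\mathcal DU-e_1U_y-e_2U_t-e_3U$$
with smooth coefficients, where $a>0$, the functions $a,e_2,e_3$ are even in $y$, and $e_1$ is odd. We put $\Lambda_k=1+\|(a,1/a,e_1,e_2,e_3)\|_k$.

By (3.1)–(3.2), $D\mathcal P(X)$ is admissible with $a=c_X^2$. Likewise $D\Phi(W)$ is admissible, with $a=\zeta c_{\bar X+W}^2+1-\zeta$. For the latter operator, (2.4) and the usual composition estimates give
$$\Lambda_k\le C_k(1+\|W\|_{k+4})\qquad\text{if }\|W\|_4\text{ is small}.\tag{3.4}$$
Averages of admissible operators are admissible. So the difference of two solutions of $\Phi=0$, or of $\mathcal P=0$, solves an admissible equation.

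Let $\bar a$ be the coefficient $a$ of $D\Phi(0)$. Fix $m>\sup\bar a^{-1/2}$, and put $P=mR+1$ and $I=[-P-1,T+P+1]$. Regard $I$ as an arc of a circle $\mathbb T$ of greater length. Then $\Phi$ acts on even functions on each of the compact manifolds with boundary
$$\Sigma_0=I\times\mathbb S,\qquad \Sigma_1=\mathbb T\times[-R,R].$$

### 3.2. The inverse function argument

By (2.4), $X_z$ counts as a second derivative at $y=0$, so the equation is fully nonlinear there. We use the following form of the Nash–Moser theorem [12, Theorems II.3.1.1 and III.1.1.1].

*Let $\Psi$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. Suppose that each $D\Psi(W)$ is invertible and that $(W,d)\mapsto D\Psi(W)^{-1}d$ is continuous and tame. Then $\Psi$ has smooth tame local inverses.*

Here a map is tame if, locally, $\|\Psi(W)\|_k\le C_k(1+\|W\|_{k+r})$ with $r$ independent of $k$. The smooth functions on a compact manifold with boundary form a tame space [12, II.1.3]. So do the even ones, which form a tame direct summand.

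**Proposition 1.** *There exist $r\in\mathbb N$ and $\delta>0$ such that each of the following problems has a smooth even solution $W$ for all smooth even data $d$ with $\|d\|_r<\delta$:*

*(a) $\Phi(W)=\rho$ on $\Sigma_0$ and $(W,W_t)(t_0)=Y$, where $t_0\in\{0,T\}$ and $d=(\rho,Y)$;*

*(b) $\Phi(W)=\rho$ on $\Sigma_1$ and $W(\cdot,0)=w$, where $d=(\rho,w)$.*

*The solution depends continuously on $d$, and $\|W\|_k\le C_k\|d\|_{k+r}$ for all $k$.*

*Proof.* In either case let $\Psi$ be the map $W\mapsto d$. It is smooth and tame, being built from smooth substitutions and tame linear maps, among them (2.4). By (3.4) and Proposition 2 in the Appendix, $D\Psi(W)$ has an inverse $J(W)$ when $\|W\|_6$ is small, and for some $r_1$,
$$\|J(W)d\|_k\le C_k\big(\|d\|_{k+r_1}+\|W\|_{k+r_1}\|d\|_2\big).\tag{3.5}$$
Continuity follows from (3.5) and the identity
$$J(W')-J(W)=J(W')[D\Psi(W)-D\Psi(W')]J(W).$$
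So $\Psi$ has a smooth tame inverse near $0$, with $\Psi^{-1}(0)=0$.

Finally,
$$\Psi^{-1}(d)=\int_0^1J(\Psi^{-1}(\theta d))\,d\;\mathrm d\theta.$$
Insert (3.5) and the tame bound for $\Psi^{-1}$. This gives the stated estimate when $r$ is large and $\delta$ is small. ∎

Below, functions are extended by Seeley's operator [24], which is linear and bounded in every $C^k$.

### 3.3. The free boundary as a flat output

*Proof of Theorem 3.* (i) Condition (2.5) is the equation at $z=0$, so it is necessary.

Conversely, since $B_p>0$ at $z=0$, condition (2.5) defines a smooth function $p(t)>0$. We seek a formal solution $\sum_jX_j(t)z^j$ with $X_0=\xi$ and $X_1=p$. For $j\ge1$, the coefficient of $z^j$ in $\mathcal P(X)$ equals
$$-(j+1)(j+\beta)\,A(t,0,\xi,\xi',p)\,X_{j+1}$$
plus an expression in $X_0,\dots,X_j$ and their derivatives. Thus all the $X_j$ are determined.

By Borel's theorem there is a smooth $\bar X$ with this Taylor series, and $\bar X_z>0$ on a thin rectangle $Q$. The residual $\rho=\mathcal P(\bar X)$ vanishes to infinite order at $y=0$. Extend it in $t$ to $\Sigma_1$, which preserves this property.

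Let $\psi$ be an even cutoff equal to $1$ on $[-1,1]$. Then $\rho_\varepsilon=\psi(y/\varepsilon)\rho$ tends to $0$ in $C^\infty$ as $\varepsilon\to0$. For small $\varepsilon$, Proposition 1(b) gives $W$ with $\Phi(W)=-\rho_\varepsilon$ and $W(\cdot,0)=0$. By (3.3), $\bar X+W$ is a flow on $[0,T]\times\{|y|\le\varepsilon\}$ with free boundary $\xi$.

(ii) Since $B$ is strictly increasing in $p$ at $z=0$, the equation forces $X_z=\tilde X_z$ on $[t_-,t_+]\times\{0\}$. For $U=X-\tilde X$, write
$$\mathcal N(X)-\mathcal N(\tilde X)=z\,c_X^2U_{zz}+z\,(A[X]-A[\tilde X])\tilde X_{zz}+B[X]-B[\tilde X],$$
where brackets denote evaluation along a flow. Apply the mean value formula to the two differences. At $z=0$ the arguments of $B[X]$ and $B[\tilde X]$ agree, so the coefficient of $U_z$ there is $\beta c_X^2$. Hence, for $t_-\le t\le t_+$, the function $U$ solves an admissible equation with $a=c_X^2$. Lemma 2(ii) in the Appendix gives the claim.

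(iii) Extend $\xi-\bar\xi$ to a function $w$ on $\mathbb T$. Apply Proposition 1(b) with $\rho=0$, and use (3.3). ∎

### 3.4. Controllability and the optimal time

*Proof of Theorem 4(i).* Extend $Y^0-\bar Y(0)$ and $Y^1-\bar Y(T)$ evenly to $\mathbb S$. Proposition 1(a) gives solutions $W^0,W^1$ of $\Phi=0$ on $\Sigma_0$ that take these Cauchy data at $t=0$ and $t=T$, respectively.

Fix $\theta_0<t_1<t_2<\theta_1$. Take $\chi_0,\chi_1\in C_c^\infty(\operatorname{int}I)$ with disjoint supports, such that $\chi_0=1$ on $[-P,t_1]$ and $\chi_1=1$ on $[t_2,T+P]$. By Proposition 1(b), there is $W$ on $\Sigma_1$ with
$$\Phi(W)=0,\qquad W(\cdot,0)=\chi_0W^0(\cdot,0)+\chi_1W^1(\cdot,0).$$
Then $X=\bar X+W$ is a flow on $Q$. It depends continuously on the data and satisfies (2.6), with twice the $r$ of Proposition 1.

It remains to identify its end states. Since $t_1>\theta_0$, the characteristic of $\bar X$ that reaches $y=0$ at time $t_1$ left $y=R$ at a positive time. So for a small fixed $\varepsilon>0$, the solution of
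$$\tau_+'(y)=-(1+\varepsilon)\,\bar a(\tau_+(y),y)^{-1/2},\qquad \tau_+(0)=t_1,$$
stays positive on $[0,R]$. The function $\tau_-(y)=-P+my$ stays negative on $[0,R]$.

Between these two curves, $W-W^0$ solves an admissible equation, and it vanishes on $[-P,t_1]\times\{0\}$. If $\delta$ is small, the coefficient $a$ of this equation is uniformly close to $\bar a$, so that $\mp\tau_\pm'\ge a^{-1/2}$. By Lemma 2(ii), $W=W^0$ between the curves. Therefore $X$ has state $Y^0$ at time $0$.

The same argument with time reversed gives $W=W^1$ near $t=T$. ∎

The piston position and the initial state determine the flow. Indeed, the energy argument of Lemma 2(i) applies on all of $Q$ to a difference that vanishes at $y=R$.

For the lower bound we need a uniqueness statement that does not require the two flows to be close.

**Lemma 1.** *Let $X,\tilde X$ be flows with the same state at $t=0$. Let $\sigma:[0,\hat t\,]\to(0,R]$ be $C^1$, with $\sigma'(t)<-c_X(t,\sigma(t))$. Then $X=\tilde X$ on $\{0\le t\le\hat t,\ |y|\le\sigma(t)\}$.*

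*Proof.* Let $t^*$ be the largest time up to which the states agree on this set, and suppose $t^*<\hat t$. The difference solves an admissible equation with
$$a=\int_0^1A[X+\theta(\tilde X-X)]\,d\theta.$$
At $(t^*,\sigma(t^*))$ this coefficient equals $c_X^2$. Hence $\sigma'<-a^{1/2}$ for a short time after $t^*$, and Lemma 2(i) contradicts the choice of $t^*$. ∎

*Proof of Theorem 4(ii).* Choose $\hat t\in(0,T)$ with $\theta_1<\hat t<\theta_0$. For small $\nu>0$, the solution of $\sigma'=-c_{\bar X}-\nu$, $\sigma(0)=R$, is positive on $[0,\hat t\,]$.

By Theorem 3(iii), there are flows $X^\varepsilon$ with free boundary $\bar\xi+\varepsilon$ that tend to $\bar X$ in $C^\infty$. For small $\varepsilon\neq0$ we have $\sigma'<-c_{X^\varepsilon}$.

Suppose that a flow $\tilde X$ joins the initial state of $X^\varepsilon$ to $\bar Y(T)$. Lemma 1 gives $\tilde X(\hat t,0)=\bar\xi(\hat t)+\varepsilon$. Since $\hat t>\theta_1$, the same lemma applied backward from $T$ gives $\tilde X(\hat t,0)=\bar\xi(\hat t)$. This is a contradiction. ∎

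### 3.5. Stabilization of the lake at rest

*Proof of Theorem 5.* (i) Fix $L<L'<L''$ such that $\bar H>0$ on $(0,L'']$ and $T>2\int_0^{L'}(g\bar H)^{-1/2}dx$. Let $\bar X$ be the stationary flow that describes the lake on $[0,L']$. It satisfies $\theta_0<\theta_1$.

Given a state near the lake, extend $H-\bar H$ and $V$ from $[L/2,L]$ to $[L/2,L'']$. The labels of the extended state cover $[0,\ell]$. By (2.3), the resulting pair $(X,X_t)$ on $[0,\ell]$ depends continuously on the state, and it equals $(\bar X,0)$ for the lake.

Theorem 4(i) joins any two such pairs by a flow close to $\bar X$. In particular $X(t,\ell)>L$ for all $t$. Its restriction to $x\le L$ is the required solution, and it is subcritical at $x=L$.

Consider another solution with the same initial state and the same control, and suppose that the two agree up to a time $t^*<T$. By Lemma 1, they agree near the shoreline for a short time after $t^*$. On the rest of the interval, the system is strictly hyperbolic and diagonal in the variables $V\pm2\sqrt{gH}$. The differences of these variables vanish at the left end, and the incoming one vanishes at $L$. The usual $L^2$ estimate and Gronwall's lemma extend the agreement beyond $t^*$. This proves uniqueness.

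(ii) Let $\mathcal K(Y)$ be the control of the solution constructed in (i) that joins $Y$ to the lake. That solution depends continuously on $Y$. By (2.6), it is the stationary solution when $Y$ is the lake. Together with the uniqueness in (i), this gives all the assertions.

(iii) Consider the lake with shoreline $\varepsilon$ and depth $b(\varepsilon)-b(x)$. Its travel time from $L$ to the shore tends to $T_*/2$ as $\varepsilon\to0$. So this time exceeds $T/2$ for small $\varepsilon\ne0$.

Suppose that a solution joins this lake to the original one in time $T$. Compare it with the stationary solution on a region as in Lemma 1, with $\hat t=T/2$ and a base that stops just short of $x=L$. The proof of that lemma applies, because the slices of the region stay away from the gate as long as the two solutions agree. We obtain $\xi(T/2)=\varepsilon$. Arguing backward from $T$ gives $\xi(T/2)=0$, a contradiction. ∎

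## 4. Conclusion

For the class (2.1)–(2.2), a physical vacuum boundary is no obstacle to exact control. Its path parametrizes the smooth flows, and the optimal control time is the round-trip time of a wave, whatever the size of the source.

Several questions remain open. Estimate (2.6) loses a fixed number of derivatives, unlike the estimate in Theorem 1. The finite-time feedback is sampled, and Theorem 2 leaves room for a nonlinear time-invariant one. We have not treated the critical time $T=T_*$, or friction laws such as Chézy's that are singular at $H=0$.

## 5. Appendix

### 5.1. Proof of Theorem 1

As in [8], we estimate time derivatives first and recover space derivatives from the equation.

Let $|\cdot|_*$ be the norm of $L^2(\bar H\,dx)$. For a function $U$, put
$$q=\bar HU,\qquad E(U)=\int_0^L(\bar HU_t^2+gq_x^2)\,dx.$$
Since $\bar H$ is comparable to $x$, Hardy's inequality shows that $E(U)$ is comparable to $\int(\bar HU_t^2+\bar H^2U_x^2+U^2)\,dx$. It also controls $U(L)^2$.

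Let $s\ge14$ and write $\mathcal E=\mathcal E_s$. In Steps 1–3 we consider a smooth solution satisfying, for a small $\nu>0$,
$$\mathcal E\le1,\qquad \mathcal A:=\max_{j\le s/2+1}\|\partial_t^jW\|_{C^2}\le\nu.\tag{5.1}$$
When at most $s$ time derivatives fall on a product, all factors but one receive at most $s/2$ of them. Those factors are controlled by (5.1).

*Step 1: space derivatives.* Let $\pi=(1+W_x)^{-2}-1$, and let $G$ be the right side of (1.4) minus $W_{tt}$. Then
$$\pi=\mathcal HG:=\frac{2}{g\bar H^2}\int_0^x\bar HG,\qquad \bar H\pi_x=\frac2gG-2\bar H'\pi.$$
We have $\mathcal HG(x)=\int_0^1\theta\,k(x,\theta)G(\theta x)\,d\theta$ with $k$ smooth. So $\mathcal H$ is bounded on each $C^i$, and on $L^2(\bar H\,dx)$ by Minkowski's inequality. Moreover $|\mathcal HG(x)|\le Cx^{-1/2}\|G\|_{L^2(dx)}$.

By (5.1), the following pointwise bounds hold for $j\le s$:
$$|\partial_t^jG|\le C\sum_{i\le j+2}|\partial_t^iW|,\qquad |\partial_t^jW_x|\le C\sum_{i\le j}|\partial_t^i\pi|,\qquad |\partial_t^jW_{xx}|\le C\sum_{i\le j}\big(|\partial_t^i\pi|+|\partial_t^i\pi_x|\big).$$
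Consequently
$$|\partial_t^jW_x|_*+|\bar H\partial_t^jW_{xx}|_*\le C\mathcal E^{1/2},\qquad j\le s-1.\tag{5.2}$$
For $j\le s-2$ we also get $|\partial_t^jW_x|\le Cx^{-1/2}\mathcal E^{1/2}$, and hence $|\partial_t^jW|\le C\mathcal E^{1/2}$.

The identity $\pi=\mathcal HG$ gains one $x$-derivative of $W$ at the cost of two $t$-derivatives. By induction on $i$,
$$\|\partial_t^jW\|_{C^i}\le C\mathcal E^{1/2},\qquad j+2i\le s-2.\tag{5.3}$$
Since $s\ge14$, this gives $\mathcal A\le C\mathcal E^{1/2}$.

*Step 2: the differentiated equations.* Let $U=\partial_t^jW$ with $0\le j\le s$. Put $\sigma=-\partial_Vf(x,0)\ge0$ and $w=(1+W_x)^{-3}-1$. Using $b''=-\bar H''$, we find
$$U_{tt}-gq_{xx}+\sigma U_t=\frac g{\bar H}\partial_x(\bar H^2wU_x)+\rho.$$
The remainder $\rho$ is at least quadratic. It involves $\partial_t^iW$ for $i\le s+1$, and $\partial_t^iW_x$, $\bar H\partial_t^iW_{xx}$ for $i\le s-1$. By (5.1)–(5.2), $|\rho|_*\le C\nu\mathcal E^{1/2}$.

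Solving (1.5) for $W_x$ and differentiating in $t$ gives
$$|q_x+U_t/\kappa|\le C\nu\big(|U_t|+\mathcal E^{1/2}\big)\quad\text{at }x=L.\tag{5.4}$$

*Step 3: a Lyapunov function.* By (1.3), we can choose $\theta>0$ large and $c_0>0$ small so that $\varphi=e^{\theta x}\bar H$ satisfies $\varphi'\ge4c_0$ on $[0,L]$. Define
$$\tilde E(U)=E(U)+g\int_0^L\bar H^2wU_x^2\,dx,\qquad M(U)=\int_0^LU_t(\varphi q_x-c_0q)\,dx.$$
Then $|M(U)|\le C_0E(U)$. Write $\mathcal R$ for any term bounded by $C\nu(\mathcal E+U_t(L)^2)$. All boundary terms at $x=0$ below vanish. Integration by parts and (5.4) give
$$\frac{d\tilde E}{dt}=-\frac{2g\bar H(L)}\kappa U_t(L)^2-2\int\sigma\bar HU_t^2+\mathcal R,$$
$$\begin{aligned}\frac{dM}{dt}={}&\Big[\tfrac12e^{\theta x}q_t^2+\tfrac g2\varphi q_x^2-c_0g\,qq_x\Big]_{x=L}-\int\sigma U_t(\varphi q_x-c_0q)\\&-\int\Big(\tfrac\theta2e^{\theta x}q_t^2+c_0\bar HU_t^2+g\big(\tfrac12\varphi'-c_0\big)q_x^2\Big)+\mathcal R.\end{aligned}$$
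In the second identity, the contribution of $w$ is
$$g\int\partial_x(\bar H^2wU_x)\big(\varphi U_x+(e^{\theta x}\bar H'-c_0)U\big)\,dx.$$
One integration by parts shows that it is of type $\mathcal R$, because $\|w\|_{C^1}\le C\nu$ and $\varphi\le C\bar H$.

By (5.4) and Young's inequality,
$$\frac{dM}{dt}\le-\frac{c_0}2E(U)+C_1\Big(U_t(L)^2+\int\sigma\bar HU_t^2\Big)+\mathcal R.$$
The constants $C_0,C_1$ do not depend on $s$. Fix $\varepsilon>0$ with $\varepsilon C_0\le1/4$ and $\varepsilon C_1\le\min(g\bar H(L)/\kappa,2)$, and let $\mathcal V=\sum_{j\le s}(\tilde E+\varepsilon M)(\partial_t^jW)$. For $\nu$ small,
$$\tfrac12\mathcal E\le\mathcal V\le2\mathcal E,\qquad \mathcal V'\le-\tfrac14\varepsilon c_0\mathcal E.$$
Hence $\mathcal E(t)\le4e^{-\omega t}\mathcal E(0)$ with $\omega=\varepsilon c_0/8$, as long as (5.1) holds.

*Step 4: continuation.* Take a smooth compatible state that is small in $C^r$, with $r$ large. Proposition 1(a) gives a small smooth solution of (1.4) on $[0,1]\times[0,L]$ with this initial state. It need not satisfy (1.5).

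On $[L/2,L]$, solve (1.4) with the same initial state, with condition (1.5), and with the Dirichlet values of the first solution at $L/2$. This is a strictly hyperbolic problem with a Dirichlet condition and a dissipative one. For smooth compatible data that are small in $C^2$, it has a unique smooth solution on $[0,1]$, small in $C^2$ [18, 16].

By finite speed of propagation, the two solutions agree on $[0,t_0]\times[L/2,3L/4]$ for a fixed $t_0>0$. They patch to a solution of (1.4)–(1.5) on $[0,t_0]$. Uniqueness follows from Lemma 1 near the shoreline and from the classical theory elsewhere.

Let $s_0=\max(14,2r+3)$. For small $\delta$, the equation shows that $\mathcal E(0)$ and $\mathcal A(0)$ are small. As long as (5.1) holds, Step 3 and (5.3) give $\mathcal E\le1/2$ and $\mathcal A\le\nu/2$, and they keep the state small in $C^r$. So the solution can always be prolonged by $t_0$, and (5.1) never fails. ∎

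### 5.2. Proof of Theorem 2

Let $I_0,I_1$ be the modified Bessel functions. For each $\lambda$, the pair
$$e^{\lambda t}\big(I_0(2\lambda\sqrt x),\,-I_1(2\lambda\sqrt x)/\sqrt x\big)$$
is a nonzero smooth solution of (1.6). It satisfies (1.7) if and only if $\lambda$ is a zero of
$$\Delta(\lambda)=p(\lambda)I_0(2\lambda)-q(\lambda)I_1(2\lambda)-\int_0^1\big(k_1I_0(2\lambda\sqrt x)-k_2I_1(2\lambda\sqrt x)\big)dx.$$
This is an entire function of exponential type.

For $j=0,1$ we have $I_j(2\lambda)=e^{2\lambda}(4\pi\lambda)^{-1/2}(1+O(1/\lambda))$ as $\lambda\to+\infty$. Also $I_j(s)\le Ce^ss^{-1/2}$ for $s>0$, so the integral is $O(e^{2\lambda}/\lambda)$ by the Cauchy–Schwarz inequality. Therefore
$$\Delta(\lambda)\sim c\,\lambda^{\deg(p-q)-1/2}e^{2\lambda},\qquad c\ne0.$$
If $\Delta$ had finitely many zeros, Hadamard's theorem would make it a polynomial times an exponential. The half-integer power excludes this. ∎

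### 5.3. The singular linear wave equation

**Proposition 2.** *Let $\mathcal L$ be admissible and let $t_0\in I$. For smooth even data, each of the following problems has a unique smooth even solution:*

*(a) $\mathcal LU=\rho$ on $\Sigma_0$, with $(U,U_t)(t_0)=Y$;*

*(b) $\mathcal LU=\rho$ on $\Sigma_1$, with $U(\cdot,0)=w$.*

*Let $D_k$ be the $C^k$ norm of the data. There is $r=r(K)$ such that*
$$\|U\|_k\le C_k(D_{k+r}+\Lambda_{k+r}D_2),$$
*where $C_k$ depends on $\mathcal L$ only through a bound for $\Lambda_2$.*

Part (a) is a variant of the linear theory in [19]. We prove both parts together.

*Proof.* Put $M_j=D_{j+2}+\Lambda_{j+2}D_2$. The interpolation inequalities for $C^k$ norms give
$$\Lambda_{i+2}M_j\le CM_{i+j}.\tag{5.5}$$
With $n=1/a$, the equation reads
$$\mathcal DU=G:=n\,(U_{tt}-e_1U_y-e_2U_t-e_3U-\rho).$$
Integrating from $0$ gives
$$U_y=\frac1\mu\int_0^y\mu G.\tag{5.6}$$
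Steps 1–3 estimate a smooth solution, and Step 4 constructs it.

*Step 1: time derivatives.* Let $U_j=\partial_t^jU$ and
$$N_j^2=\int\big(nU_{j+1}^2+(\partial_yU_j)^2+U_j^2\big).$$
In case (a), the integral is over $(0,R'')$ with measure $\mu\,dy$, and $N_j$ is a function of $t$. In case (b), it is over $\mathbb T$ with measure $dt$, and $N_j$ is a function of $y\in[0,R]$.

By Leibniz's rule, $\mathcal DU_j=nU_{j+2}+Z_j$, where in the corresponding $L^2$ norm
$$\|Z_j\|\le C\Big(N_j+M_j+\sum_{i=1}^j\Lambda_{i+1}N_{j-i}\Big).$$
Integration by parts gives, in case (a),
$$\frac{d}{dt}N_j^2=\int\big(n_tU_{j+1}+2U_j-2Z_j\big)U_{j+1},$$
and in case (b),
$$\frac{d}{dy}N_j^2=-\frac{2K}y\int(\partial_yU_j)^2+\int\Big(n_yU_{j+1}^2+2\big(Z_j+U_j-n_tU_{j+1}\big)\partial_yU_j\Big).$$
The singular term is nonpositive, which is why the problem can be solved outward from $y=0$.

We next bound the starting values. In case (b), $\partial_yU_j=0$ at $y=0$, so $N_j(0)\le CM_j$. In case (a), differentiate the identity $U_{tt}=a\mathcal DU+e_1U_y+e_2U_t+e_3U+\rho$. Using (2.4), (5.5) and induction on $j$, we get $\|U_j(t_0)\|_{C^i}\le CM_{i+j}$. Thus $N_j(t_0)\le CM_{j+1}$.

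Gronwall's lemma, (5.5) and induction on $j$ now give, in both cases,
$$\sup N_j\le CM_{j+1}.\tag{5.7}$$
The case $j=0$ proves uniqueness.

*Step 2: uniform bounds.* We claim that for some $l=l(K)$ and all $j$,
$$|U_j|+|\partial_yU_j|\le Cy^{-\nu}M_{j+l}\tag{5.8}$$
holds with $\nu=0$. In case (b), this follows from (5.7) and the Sobolev embedding on $\mathbb T$.

In case (a), (5.7) bounds $\partial_t^jG$ in $L^2(\mu\,dy)$ by $CM_{j+2}$. Apply the Cauchy–Schwarz inequality to (5.6), and then integrate in $y$ from the region $y\ge R/2$. This gives (5.8) with $\nu=(K-1)/2$ and $l=2$.

Now suppose (5.8) holds for some $(\nu,l)$ with $0\le\nu<K+1$. By (5.5), $|\partial_t^jG|\le Cy^{-\nu}M_{j+l+2}$. Then (5.6) gives $|\partial_yU_j|\le Cy^{1-\nu}M_{j+l+2}$. So (5.8) holds for $(\max(\nu-1,0),\,l+2)$. Finitely many such steps lead to $\nu=0$.

*Step 3: space derivatives.* Differentiating (5.6) gives
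$$U_{yy}=G-\mathcal SG,\qquad \mathcal SG:=\frac{\mu'}{\mu^2}\int_0^y\mu G.$$
Near $y=0$ we have $\mathcal SG(y)=K\int_0^1\theta^KG(\theta y)\,d\theta$, and near $R''$ we have $\mathcal SG=0$. Hence $\mathcal S$ is bounded on the even $C^i$ functions for every $i$, and it commutes with $\partial_t$.

The function $G$ contains derivatives of $U$ of total order at most two, with at most one derivative in $y$. Induction on $i$, using (5.5) and Step 2, gives
$$|\partial_t^j\partial_y^iU|\le CM_{i+j+l}.$$
This is the required estimate, with $r=l+2$.

*Step 4: existence.* In case (a), the equation determines all time derivatives at $t_0$ as smooth even functions. Subtracting a Borel sum, we may assume that $Y=0$ and that $\rho$ vanishes to infinite order at $t_0$.

Use Galerkin approximations in the weighted space $H^1((0,R''),\mu\,dy)$. They vanish to infinite order at $t_0$ and satisfy the estimates of Step 1 uniformly. A limit is a weak solution $U\in C^\infty(I;H^1(\mu\,dy))$. The weak formulation gives $(\mu U_y)_y=\mu G$, with $\mu U_y=0$ at both ends. So (5.6) holds, and the even periodic extension of $U$ solves the equation across $R''$. Steps 2 and 3 then show successively that all derivatives of $U$ exist and are continuous.

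In case (b), let $\Pi_N$ be the projection on the Fourier modes of order at most $N$ in $t$. The system
$$U=\Pi_Nw+\int_0^yU_y,\qquad U_y=y^{-K}\int_0^y\sigma^K\,\Pi_NG(\cdot,\sigma)\,d\sigma$$
is a finite-dimensional linear Volterra equation with bounded kernel. It therefore has a solution on $[0,R]$.

Since $\Pi_N$ is self-adjoint and commutes with $\partial_t$, Step 1 holds uniformly in $N$. It follows that all time derivatives of $U$, $U_y$ and $U_{yy}=(1-\mathcal S)\Pi_NG$ are uniformly bounded. By Ascoli's theorem, a subsequence converges to a solution of (5.6) with trace $w$. Its even extension is smooth by Step 3. ∎

**Lemma 2.** *Let $U$ be a smooth even solution of an admissible equation $\mathcal LU=0$ in a region $\Omega\subset\{|y|\le R\}$. Then $U=0$ in $\Omega$ in each of the following cases.*

*(i) $\Omega=\{t_0\le t\le t_1,\ |y|\le\sigma(t)\}$, where $\sigma>0$ and $\sigma'\le-a^{1/2}$ along $y=\sigma(t)$, and $U=U_t=0$ at $t=t_0$.*

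*(ii) $\Omega=\{|y|\le y_1,\ \tau_-(|y|)\le t\le\tau_+(|y|)\}$, where $\mp\tau_\pm'\ge a^{-1/2}$ along $t=\tau_\pm(y)$, and $U=0$ at $y=0$.*

*Proof.* Repeat Step 1 above with $j=0$, integrating over the slices of $\Omega$. Put $e=nU_t^2+U_y^2+U^2$. The new boundary terms are $\mu\,(\sigma'e+2U_tU_y)$ in case (i), and $\pm(\tau_\pm'e+2nU_tU_y)$ in case (ii). They are nonpositive because $2|U_tU_y|\le a^{1/2}e$. The energy vanishes on the starting slice, so Gronwall's lemma gives $U=0$. ∎
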